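\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fo}{\mathcal{F}_{\mathrm{odd}}}
\newcommand{\Fe}{\mathcal{F}_{\mathrm{even}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GF}[1]{\mathrm{GF}(#1)}
\newcommand{\from}[1]{\left[\text{from #1}\right]}

\title{A Simpler Class of Non-Linearly Solvable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
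Connelly and Zeger proved that every integer $m\ge 2$ is the least alphabet
size over which some network of capacity one is solvable, and that for
composite $m$ the network can be chosen so that linear codes fail, even
asymptotically. A short proof of this theorem is given, using different
networks, two counting arguments, and a change of alphabet. The proof yields
a stronger statement. For every $m\ge 2$, prime or composite, there is a
network of capacity one which is solvable precisely over the alphabets of
size at least $m$, and whose linear capacity over every module is at most
$10/11$. This answers two questions of Connelly and Zeger.
\end{abstract}

\section{Introduction}\label{sec:intro}

We use the model of \cite{CZ}. A \textit{network} is a finite directed
acyclic multigraph with a finite set of \textit{messages}. Each message
originates at a \textit{source} node and is \textit{demanded} by certain
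\textit{receiver} nodes. An \textit{alphabet} is a finite set $\A$ with
$|\A|\ge 2$.

In a \textit{$(k,n)$ code over $\A$}, the messages are arbitrary elements
of $\A^k$, and each edge carries an element of $\A^n$. The \textit{inputs}
of a node are its own messages and the vectors on its incoming edges.
The code specifies the vector on each edge as a function of the inputs of
its tail, and the output of each receiver as a function of that receiver's
inputs. The code is a \textit{solution} if the output of every receiver
always equals the messages it demands. When $\A$ is a module over a ring
$R$, the code is \textit{linear} if each of these functions is
multiplication by a matrix over $R$. Finite fields and finite rings are
examples of such alphabets. A network is
\begin{itemize}\itemsep0pt
\item[--] \textit{solvable over $\A$} if it has a $(1,1)$ solution over $\A$,
\item[--] \textit{scalar linear solvable over $\A$} if it has a linear
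  $(1,1)$ solution over $\A$,
\item[--] \textit{vector linear solvable over $\A$} if it has a linear
  $(k,k)$ solution over $\A$ for some $k$,
\item[--] \textit{asymptotically linear solvable over $\A$} if, for every
  $\epsilon>0$, it has a linear $(k,n)$ solution over $\A$ with
  $k/n>1-\epsilon$.
\end{itemize}
Its \textit{capacity} is the supremum of $k/n$ over its $(k,n)$ solutions
over all alphabets. Its \textit{linear capacity over $\A$} is the supremum
of $k/n$ over its linear $(k,n)$ solutions over $\A$.

\subsection{Previous work}

Dougherty, Freiling, and Zeger \cite{DFZ-Insufficiency} found the first
solvable network with no linear solution, by combining networks derived
from the Fano and non-Fano matroids. Their solution uses an alphabet of
size $4$. Connelly and Zeger extended this as follows.

\begin{theorem}[{\cite[Theorems 6.2 and 6.9]{CZ}}]\label{thm:CZ}
For every $m\ge2$ there is a network of capacity $1$ with the following
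properties.
\begin{enumerate}\itemsep0pt
\item It is solvable over an alphabet of size $m$ and over no smaller one.
\item If $m$ is prime, it is scalar linear solvable over $\GF{m}$.
\item If $m$ is composite, it is vector linear solvable over no module,
and its linear capacities over finite fields have a common upper bound
less than $1$. In particular, it is asymptotically linear solvable over
no finite field.
\end{enumerate}
\end{theorem}

Their proof builds three families of networks from a block whose solutions
have an Abelian group structure, by a theorem of Yuan and Kan \cite{YK}.
For each family it derives a divisibility condition on the alphabet size,
a criterion for linear solvability over modules, and a bound on the linear
capacity over fields. Two of the families are solved with specially chosen
non-linear permutations. Members of the families are then selected
according to the prime factorization of $m$.

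We know of no other proof of the whole theorem, but its linear part has
been revisited. Connelly and Zeger \cite{CZ-Rings} showed that linear
codes over modules achieve no rates beyond those achieved over fields.
Das and Rai \cite{DR} and Pe\~na-Macias and Saenz Lesmes \cite{PS} bounded
the linear capacities of related networks by characteristic-dependent
linear rank inequalities. They follow the method of \cite{DFZ-Regions},
which gives the values $4/5$ for the Fano network in odd characteristic
and $5/6$ for the non-Fano network in characteristic two.

Several ideas used below are taken from earlier work. Re-encoding a
solution in another alphabet is how Cannons, Dougherty, Freiling, and
Zeger \cite{Cannons} proved that capacity does not depend on the alphabet.
The union of the Fano and non-Fano networks was shown in
\cite{DFZ-Unachievability} to be unsolvable but to have capacity one, and
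Lemma~\ref{lem:F_solv} is a version of the latter fact with a fixed block
length. Linear codes over different fields were also combined to
outperform all linear index codes in \cite{LS,BKL}. Rasala Lehman and
Lehman \cite{LL-Tuning} observed that slightly wider edges can greatly
relax the constraints on the alphabet size. The operation in
Definition~\ref{def:expansion} appears in \cite[Section 2]{CZ-Rings}.
The combination network of Section~\ref{sec:C} is a standard means of
forcing a large alphabet \cite{LL-Complexity}, and linear codes for
versions with parallel edges were studied by Etzion and Wachter-Zeh
\cite{EW}. Lemma~\ref{lem:C_solv} is an instance of Plotkin's double
counting argument \cite{Plotkin}.

\subsection{Our contributions}

We prove Theorem~\ref{thm:CZ} using networks in which the edges are one
symbol wider than the messages. For any alphabet size $q$, the interval
$[q^k,q^{k+1}]$ contains both a power of two and an odd number. Each
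component of such a network can therefore run a linear code over an
auxiliary alphabet suited to it, and the factorization of $q$ plays no
role. As a result, the problem splits into two independent parts. One
fixed network is solvable over every alphabet and defeats all linear
codes. A second network is solvable exactly when $q\ge m$. The obstruction
in each part comes from a single count, and no structure theorem for
non-linear solutions is needed.

The outcome is Theorem~\ref{thm:main}, which strengthens
Theorem~\ref{thm:CZ} in three ways. First, linear codes can be made to
fail for prime $m$ too, which answers Question~1 of
\cite[Section 7]{CZ}. Second, the networks are solvable over \emph{all}
alphabets of size at least $m$, which answers the first part of Question~2
there. Third, the bound on the linear capacity is $10/11$ for every $m$,
whereas the bounds in \cite{CZ} tend to $1$ as $m$ grows.

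The proof of Theorem~\ref{thm:main} uses none of the results cited above.
The parameters that make it shortest give very large networks.
Theorem~\ref{thm:size} shows separately, using a classical bound on prime
gaps, that $O(m^6)$ nodes suffice. Our networks differ from those of
\cite{CZ}, and we do not rederive the finer properties of the particular
components studied there.

Table~\ref{tab:summary} lists the networks. Sections~\ref{sec:F}
and~\ref{sec:C} present the two components, Section~\ref{sec:N} combines
them, and Section~\ref{sec:Q} lists open questions. Theorems are proved
where they are stated, and the five lemmas are proved in the Appendix.

\begin{table}[ht]
\small\centering
\begin{tabular}{|p{12cm}r|}
\hline
\textbf{Network $\F$} & Section~\ref{sec:F}\\ \hline
$\cdot$ Has a $(k,k+1)$ solution over every alphabet, for every $k$.
  & Lemma~\ref{lem:F_solv}\\
$\cdot$ Linear capacity at most $5/6$ over every module.
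  & Lemma~\ref{lem:F_cap}\\ \hline\hline
\textbf{Network $\C(t)$} & Section~\ref{sec:C}\\ \hline
$\cdot$ A $(k,n)$ solution over $\A$ with $2k>n$ requires $t<2|\A|^n$.
  & Lemma~\ref{lem:C_solv}\\
$\cdot$ Scalar linear solvable over every finite field of size at least $t$.
  & Lemma~\ref{lem:C_lin}\\ \hline\hline
\textbf{Network $\N(m)$} & Section~\ref{sec:N}\\ \hline
$\cdot$ Solvable over $\A$ if and only if $|\A|\ge m$.
  & Theorem~\ref{thm:solv}\\
$\cdot$ Capacity $1$, and linear capacity at most $10/11$ over every module.
  & Theorem~\ref{thm:cap}\\ \hline
\end{tabular}
\caption{The networks used in this paper, where $m,t\ge2$.}
\label{tab:summary}
\end{table}

\subsection{Preliminaries}

We describe a network by listing its messages, signals, and receivers.
Each message has its own source node. A \textit{signal} is an edge joining
two new nodes, and we use the same name for the vector it carries.
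The \textit{origin} of a message is its source, and the origin of a signal
is its head. A signal is \textit{computed from} a list of messages and
signals if its tail has one incoming edge from the origin of each item in
the list. A receiver \textit{observes} a list if it is connected in the
same way.

In any $(k,n)$ code, each signal is then a function of its list, and each
receiver's output is a function of what it observes. Conversely, any
choice of such functions with $k=n=1$ gives a code, in which the remaining
edges simply copy. In a linear code all these functions are additive, so
\begin{equation}\label{eq:zero}
\text{a receiver that observes only zeros outputs zero.}
\end{equation}

We write $\cup$ for the disjoint union of networks. A (linear) $(k,n)$
solution of a union over $\A$ amounts to one such solution for each
component.

\begin{definition}\label{def:expansion}
For a network $\N$ and integers $k,n\ge1$, the network $\N[k,n]$ is
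obtained by replacing each edge by $n$ parallel edges, and each message by
$k$ messages with the same source and the same receivers.
\end{definition}

Concatenating the vectors in each group of messages or parallel edges
gives the following.

\begin{remark}\label{rem:expansion}
A (linear) $(k',n')$ solution for $\N[k,n]$ over $\A$ is the same thing as
a (linear) $(kk',nn')$ solution for $\N$ over $\A$.
\end{remark}

The next lemma is the only source of non-linearity in our solutions.

\begin{lemma}\label{lem:recode}
Let $\N$ be a network, and let $q\ge2$ and $1\le k\le n$.
\begin{itemize}\itemsep0pt
\item[(a)] If $\N$ is solvable over an alphabet of size $s$, where
$q^k\le s\le q^n$, then $\N[k,n]$ is solvable over any alphabet of size $q$.
\item[(b)] If $q$ is a prime power and $\N$ is scalar linear solvable over
$\GF{q^n}$, then $\N[k,n]$ is scalar linear solvable over $\GF{q}$.
\end{itemize}
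\end{lemma}

\section{The network \texorpdfstring{$\F$}{F}}\label{sec:F}

The networks $\Fo$ and $\Fe$ each have messages $x_0,x_1,x_2$, signals
$e,e_0,e_1,e_2$, and receivers $R_0,R_1,R_2,R_*$. In both networks,
\begin{itemize}\itemsep0pt
\item[--] $e$ is computed from $x_0,x_1,x_2$,
\item[--] $e_1$ is computed from $x_0,x_2$, and $e_2$ is computed from
  $x_0,x_1$,
\item[--] $R_i$ observes $e,e_i$ and demands $x_i$, for $i=0,1,2$.
\end{itemize}
They differ only in $e_0$ and $R_*$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $e_0$ is computed from & $R_*$ observes & $R_*$ demands\\ \hline
$\Fo$ & $x_1,x_2$ & $e_0,e_1,e_2$ & $x_0,x_1,x_2$\\
$\Fe$ & $e_1,e_2$ & $e_0,x_1$ & $x_2$\\ \hline
\end{tabular}
\end{center}
These are minor variants of the non-Fano and Fano networks of
\cite{DFZ-Unachievability}, arranged so that one argument treats both.
Let $\F=\Fo\cup\Fe$.

\begin{remark}\label{rem:F_nodes}
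Network $\F$ has $6$ sources, $16$ intermediate nodes, and $8$ receivers.
\end{remark}

\subsection{Solvability conditions of \texorpdfstring{$\F$}{F}}

The two halves of $\F$ have linear solutions over alphabets of opposite
parity. One spare symbol per edge is enough to accommodate both.

\begin{lemma}\label{lem:F_solv}
For each $k\ge1$, network $\F[k,k+1]$ is solvable over every alphabet.
\end{lemma}

\begin{example}
We have $3^{11}\le 2^{19}-1<2^{19}\le3^{12}$. A ternary solution for
$\F[11,12]$ computes modulo $2^{19}-1$ in $\Fo$ and computes in
$\GF{2^{19}}$ in $\Fe$.
\end{example}

\subsection{Linear capacity of \texorpdfstring{$\F$}{F}}

A linear code must use the same module in both halves. The following bound
comes from a homogeneous system of $5n$ equations in $6k$ unknowns.

\begin{lemma}\label{lem:F_cap}
If $\F$ has a linear $(k,n)$ solution over some module, then $6k\le5n$.
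\end{lemma}

\section{The network \texorpdfstring{$\C(t)$}{C(t)}}\label{sec:C}

For $t\ge2$, the network $\C(t)$ has messages $x,y$ and signals
$e_1,\dots,e_t$, each computed from $x,y$. For each pair $i<j$, there is a
receiver which observes $e_i,e_j$ and demands $x,y$.

\begin{remark}\label{rem:C_nodes}
Network $\C(t)$ has $2$ sources, $2t$ intermediate nodes, and
$\binom t2$ receivers.
\end{remark}

\subsection{Solvability conditions of \texorpdfstring{$\C(t)$}{C(t)}}

When $2k>n$, each signal must confuse many pairs of message values, and no
two signals may confuse the same pair. This limits the number of signals.

\begin{lemma}\label{lem:C_solv}
If $2k>n$ and $\C(t)[k,n]$ is solvable over an alphabet of size $q$, then
\[
  t\le\frac{q^{2k}-1}{q^{2k-n}-1}<2q^n .
\]
\end{lemma}

\subsection{Linear solvability conditions of \texorpdfstring{$\C(t)$}{C(t)}}

In the other direction we need only the following well-known fact.

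\begin{lemma}\label{lem:C_lin}
Network $\C(t)$ is scalar linear solvable over every finite field with at
least $t$ elements.
\end{lemma}

\section{The network \texorpdfstring{$\N(m)$}{N(m)}}\label{sec:N}

Let $\E$ be the network with one message and one edge, which joins the
source to a receiver demanding the message. For $m\ge2$, put
\[
  n=3m \qquad\text{and}\qquad t=2(m-1)^n ,
\]
and define
\begin{align*}
  \N'(m)&=\E\,\cup\,\C(t)[n-1,n],\\
  \N(m)&=\N'(m)\,\cup\,\F[11,12].
\end{align*}

\begin{theorem}\label{thm:main}
For each $m\ge2$, the following hold.
\begin{enumerate}\itemsep0pt
\item Each of $\N(m)$ and $\N'(m)$ has capacity $1$, and is solvable over
$\A$ if and only if $|\A|\ge m$.
\item If $m$ is a prime power, then $\N'(m)$ is scalar linear solvable
over $\GF{m}$.
\item The linear capacity of $\N(m)$ over every module is at most $10/11$.
In particular, over no module is $\N(m)$ vector linear solvable or
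asymptotically linear solvable.
\end{enumerate}
Hence Theorem~\ref{thm:CZ} holds, with $\N'(m)$ for prime $m$ and $\N(m)$
for composite $m$.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:solv}, \ref{thm:lin}, and~\ref{thm:cap} below.
\end{proof}

\subsection{Solvability conditions of \texorpdfstring{$\N(m)$}{N(m)}}

By Bernoulli's inequality,
$\left(1+\frac1{m-1}\right)^n\ge1+\frac{3m}{m-1}>4$, and so
\begin{equation}\label{eq:gap}
  m^n>2t .
\end{equation}

\begin{theorem}\label{thm:solv}
Each of $\N(m)$ and $\N'(m)$ is solvable over $\A$ if and only if
$|\A|\ge m$.
\end{theorem}

\begin{proof}
Network $\E$ is solvable over every alphabet, and by
Lemma~\ref{lem:F_solv} so is $\F[11,12]$. It remains to consider
$\C(t)[n-1,n]$. Let $q=|\A|$.

If $q<m$, then $t\ge2q^n$. Since $2(n-1)>n$, Lemma~\ref{lem:C_solv} shows
that there is no solution.

If $q\ge m$, let $s$ be the largest power of two not exceeding $q^n$. Then
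\begin{align*}
  s>q^n/2&\ge\max\{q^{n-1},\,t\} && \from{$q\ge2$ and \eqref{eq:gap}}.
\end{align*}
By Lemma~\ref{lem:C_lin}, $\C(t)$ is solvable over $\GF{s}$, so by
Lemma~\ref{lem:recode}(a), $\C(t)[n-1,n]$ is solvable over $\A$.
\end{proof}

\subsection{Linear solvability conditions of \texorpdfstring{$\N'(m)$}{N'(m)}}

\begin{theorem}\label{thm:lin}
If $m$ is a prime power, then $\N'(m)$ is scalar linear solvable over
$\GF{m}$.
\end{theorem}

\begin{proof}
By \eqref{eq:gap} and Lemma~\ref{lem:C_lin}, $\C(t)$ is scalar linear
solvable over $\GF{m^n}$. Apply Lemma~\ref{lem:recode}(b), and let the
edge of $\E$ copy its message.
\end{proof}

\subsection{Capacity and linear capacity of \texorpdfstring{$\N(m)$}{N(m)}}

\begin{theorem}\label{thm:cap}
Networks $\N(m)$ and $\N'(m)$ have capacity $1$. The linear capacity of
$\N(m)$ over every module is at most $10/11$.
\end{theorem}

\begin{proof}
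The capacities are at least $1$ by Theorem~\ref{thm:solv}. They are at
most $1$ because a $(k',n')$ solution for $\E$ maps $\A^{k'}$ injectively
into $\A^{n'}$.

By Remark~\ref{rem:expansion}, a linear $(k',n')$ solution for $\N(m)$
gives a linear $(11k',12n')$ solution for $\F$. Lemma~\ref{lem:F_cap} then
gives $66k'\le60n'$, that is, $k'/n'\le10/11$.
\end{proof}

\subsection{Size of \texorpdfstring{$\N(m)$}{N(m)}}

We took $n$ large so that a power of two would lie between $t$ and $m^n$.
Using primes instead allows $n=3$. We use Ingham's theorem \cite{Ingham}
that, for every $\epsilon>0$, the gap between a prime $p$ and the next
prime is $O(p^{5/8+\epsilon})$.

\begin{theorem}\label{thm:size}
There are networks with $O(m^6)$ nodes and edges that have all the
properties in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Since $5/8<2/3$, there is a $q_0\ge3$ such that for each integer
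$q\ge q_0$, some prime $s$ satisfies $q^3-q^2\le s\le q^3$. For the
finitely many $m<q_0$, keep the networks above. For $m\ge q_0$, replace
the component $\C(t)[n-1,n]$ by $\C(m^3-m^2)[2,3]$, which has $O(m^6)$
nodes and edges. The other components do not depend on $m$.

A solution for the new component over an alphabet of size $q<m$ would
give
\begin{align*}
  m^3-m^2&\le q^3+q^2+q+1\le m^3-2m^2+2m && \from{Lemma~\ref{lem:C_solv}},
\end{align*}
which is false for $m\ge3$. If $q\ge m$, then
$\max\{q^2,\,m^3-m^2\}\le s\le q^3$, so Lemmas~\ref{lem:C_lin}
and~\ref{lem:recode}(a) give a solution. If $m$ is a prime power, then
Lemmas~\ref{lem:C_lin} and~\ref{lem:recode}(b), applied to $\GF{m^3}$,
give a scalar linear solution over $\GF{m}$. The proof of
Theorem~\ref{thm:cap} is unchanged.
\end{proof}

For comparison, the bound on the number of nodes in
\cite[Theorem 6.11]{CZ} is superpolynomial for general $m$, although it is
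smaller than ours when $m$ is square-free or a prime power.

\begin{example}
The least alphabet size over which $\C(180)[2,3]$ is solvable is $6$.
Indeed, $5^3+5^2+5+1=156<180$, while the prime $181$ lies between $6^2$
and $6^3$.
\end{example}

\section{Open Questions}\label{sec:Q}

\begin{enumerate}
\item How few edges can a network have if it is solvable precisely over
the alphabets of size at least $m$?

\item The second part of Question~2 in \cite{CZ} asks which sets of
alphabet sizes arise from networks. Taking products of solutions shows
that such a set is closed under multiplication. Is there a simple
construction for every cofinite set with this property?
\end{enumerate}

\appendix
\section{Appendix - Proofs of Lemmas}

\subsection{Proofs of Lemmas in Section~\ref{sec:intro}}

\begin{proof}[Proof of Lemma~\ref{lem:recode}]
(a) Take a solution for $\N$ over an alphabet $\B$ of size $s$, and let
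$|\A|=q$. Choose injections $\alpha:\A^k\to\B$ and $\beta:\B\to\A^n$, with
left inverses $\alpha'$ and $\beta'$. Let each node apply $\alpha$ to its
messages and $\beta'$ to its incoming vectors, and then evaluate its
functions from the given solution. It applies $\beta$ to each symbol it
sends and $\alpha'$ to each symbol it decodes. By induction along the
acyclic graph, each edge carries the image under $\beta$ of the symbol it
carries in the given solution when each message $x$ is replaced by
$\alpha(x)$. A receiver demanding $x$ therefore outputs
$\alpha'(\alpha(x))=x$. This is a $(k,n)$ solution for $\N$ over $\A$, and
Remark~\ref{rem:expansion} applies.

(b) Take $\A=\GF{q}$ and $\B=\GF{q^n}$ in (a), and choose
$\alpha,\beta,\alpha',\beta'$ to be linear over $\GF{q}$. Functions that
are linear over $\GF{q^n}$ are linear over $\GF{q}$, so the resulting
solution is linear.
\end{proof}

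\subsection{Proofs of Lemmas in Section~\ref{sec:F}}

\begin{proof}[Proof of Lemma~\ref{lem:F_solv}]
Let $q\ge2$, and let $s$ be the largest power of two not exceeding
$q^{k+1}$. Then $s>q^{k+1}/2\ge q^k$, so both $s-1$ and $s$ lie in
$[q^k,q^{k+1}]$. By Lemma~\ref{lem:recode}(a), it suffices to solve $\Fo$
over the ring $\Z_{s-1}$ of integers modulo $s-1$, and $\Fe$ over
$\GF{s}$. In both cases let
\[
  e=x_0+x_1+x_2,\qquad e_i=e-x_i\quad(i=0,1,2),
\]
so that $R_i$ recovers $x_i=e-e_i$. In $\Fo$, receiver $R_*$ obtains
$e_0+e_1+e_2=2e$. Since $s-1$ is odd, this determines $e$, and hence every
$x_i$. In $\Fe$ the characteristic is two, so $e_0$ can be computed as
$e_1+e_2$, and $R_*$ recovers $x_2=e_0-x_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F_cap}]
Suppose $\F$ has a linear $(k,n)$ solution over a module $G$, with
$6k>5n$. Let $p$ be a prime dividing $|G|$, and let $H=\{g\in G:pg=0\}$,
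a nonzero subgroup of $G$. We work in $\Fo$ if $p=2$, and in $\Fe$ if $p$
is odd. Each signal is an additive function of the message triple
$(x_0,x_1,x_2)$, so it restricts to a homomorphism $H^{3k}\to H^n$.

The choices of $w_0,w_1,w_2\in H^{3k}$ with $w_0+w_1+w_2=0$ form a group
of order $|H|^{6k}$. The homomorphism
\[
  (w_0,w_1,w_2)\longmapsto
  \bigl(e(w_0),\,e(w_1),\,e_0(w_0),\,e_1(w_1),\,e_2(w_2)\bigr)
\]
takes this group into the smaller group $H^{5n}$, so its kernel contains
some nonzero $(w_0,w_1,w_2)$. Also $e(w_2)=-e(w_0)-e(w_1)=0$, and thus
\begin{equation}\label{eq:kernel}
  e(w_i)=e_i(w_i)=0\qquad(i=0,1,2).
\end{equation}
By \eqref{eq:zero} applied to $R_i$, the $x_i$ component of $w_i$ is zero.
Since the $w_i$ sum to zero, there are $a,b,c\in H^k$, not all zero, with
\[
  w_0=(0,b,-c),\qquad w_1=(-a,0,c),\qquad w_2=(a,-b,0).
\]
We obtain a contradiction by showing that $a=b=c=0$.

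\textit{Case 1: $p=2$, in $\Fo$.}
Signs are irrelevant in $H$, so for each $i$ the triple $(a,b,c)$ differs
from $w_i$ only in $x_i$, on which $e_i$ does not depend. By
\eqref{eq:kernel}, $R_*$ observes only zeros when the messages are
$(a,b,c)$. Hence $a=b=c=0$ by \eqref{eq:zero}.

\textit{Case 2: $p$ odd, in $\Fe$.}
The triple $u=(a,-b,-c)$ differs from $-w_1$ only in $x_1$, and from $w_2$
only in $x_2$. Hence $e_1(u)=e_2(u)=0$ by \eqref{eq:kernel}. Since $e_0$
is computed from $e_1,e_2$, also $e_0(u)=0$. We now use \eqref{eq:zero}
and \eqref{eq:kernel} three times.
\begin{itemize}\itemsep0pt
\item[--] At $u+w_0=(a,0,-2c)$, both $e_0$ and $x_1$ vanish. Receiver
$R_*$ gives $2c=0$. Since $pc=0$ and $p$ is odd, $c=0$.
\item[--] Now $w_0=(0,b,0)$. Here $e$ vanishes, and so does $e_1$, which
does not depend on $x_1$. Receiver $R_1$ gives $b=0$.
\item[--] Now $u=w_2=(a,0,0)$. Here both $e$ and $e_0$ vanish. Receiver
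$R_0$ gives $a=0$. \qedhere
\end{itemize}
\end{proof}

\subsection{Proofs of Lemmas in Section~\ref{sec:C}}

\begin{proof}[Proof of Lemma~\ref{lem:C_solv}]
By Remark~\ref{rem:expansion}, $\C(t)$ has a $(k,n)$ solution over an
alphabet of size $q$. Each signal $e_i$ partitions the $M=q^{2k}$ values
of $(x,y)$ into at most $q^n$ classes. By the Cauchy--Schwarz inequality,
the squares of the class sizes sum to at least $M^2/q^n$. So at least
$M^2/q^n-M$ ordered pairs of distinct values of $(x,y)$ give the same
$e_i$. No pair is counted for two indices $i\ne j$, because some receiver
recovers $(x,y)$ from $e_i,e_j$. Therefore
\[
  t\,(M^2/q^n-M)\le M^2-M ,
\]
which is the first inequality. The second holds because $q^{2k-n}\ge2$,
so that $q^{2k-n}-1\ge q^{2k-n}/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:C_lin}]
Choose distinct field elements $c_1,\dots,c_t$, and let $e_i=x+c_iy$.
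The receiver observing $e_i,e_j$ computes $y=(c_i-c_j)^{-1}(e_i-e_j)$ and
$x=e_i-c_iy$.
\end{proof}

\end{document}
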